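\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newenvironment{statement}{\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation.}\ \itshape}{\par\medskip}
\newcommand{\sref}[1]{\textbf{\ref{#1}}}
\newcommand{\sect}[1]{\par\bigskip\refstepcounter{section}\noindent\textbf{\S\thesection\ #1.}\quad}
\newcommand{\topic}[1]{\par\medskip\noindent\textsc{#1.}}
\newcommand{\pf}{\noindent\textsl{Proof.} }
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}
\newcommand{\inQED}{\hfill$\square$\par\medskip}
\newcommand{\tG}{\widetilde{G}}

\begin{document}
\begin{center}
{\Large\textsc{The Haj\'os conjecture for projective-planar graphs}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract.} We prove that a graph embeddable in the projective plane is $4$-colourable or contains a subdivided $K_5$. With classical results on the other chromatic numbers, this shows that the Haj\'os conjecture holds for all projective-planar graphs, and settles the projective case of a conjecture of Thomassen from 2005.

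\topic{Keywords} Subdivided $K_5$, Haj\'os conjecture, Projective plane, Wheels.

\topic{Preamble} Graphs are finite and simple, and undefined terms are as in~\cite{Di,MT}. We write $TK_k$ for a subdivision of $K_k$. A \emph{colouring} is a proper colouring with at most four colours. $N(X)$ is the set of vertices outside $X$ with a neighbour in $X$. Two vertices are \emph{cofacial} if some face is incident with both.\par}

\sect{Introduction} Haj\'os conjectured that a graph of chromatic number at least $k$ contains a $TK_k$. This is true for $k\le4$~\cite{Dirac}, false for $k\ge7$~\cite{Ca}, and open for $k=5,6$. Thomassen~\cite[Conjecture 6.3]{Th} conjectured that it holds for every graph in the projective plane or the torus. On both surfaces only $k=5$ is at issue; see~\cite{CPSTY}, where this case is recorded as open. We settle the conjecture for the projective plane. The torus remains open, and is not treated here.

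\begin{statement}\label{main}
A projective-planar graph with no $TK_5$ is $4$-colourable.
\end{statement}

Projective-planar graphs are $6$-colourable by Heawood's theorem, and the remaining value of $k$ is covered by the following.

\begin{statement}\label{AH}
\textup{\textbf{(Albertson--Hutchinson~\cite{AH})}}\\
A projective-planar graph that is not $5$-colourable has a $K_6$ subgraph.
\end{statement}

\noindent Hence \sref{main} and \sref{AH} give:

\begin{statement}
For every $k$, a projective-planar graph of chromatic number at least $k$ contains a $TK_k$.
\end{statement}

Thomassen~\cite{Th} verified the conjecture for triangulations of the two surfaces and for locally planar graphs. A $5$-connected nonplanar graph has a $TK_5$ by the theorem of He, Wang and Yu~\cite{HWY}, which was preceded by the case of face-width at least $5$~\cite{KSZ}. These two results do not apply to $5$-critical graphs with $4$-valent vertices. Gir\~ao et al.~\cite{Gi} find in every $5$-chromatic graph a subdivision of $K_5$ or of a graph obtained from it by splitting a vertex. Closest to our work are the studies of a smallest counterexample to the case $k=5$ by Yu and Zickfeld~\cite{YZ} and by Xie, Xie, Yu and Yuan~\cite{X1,X2}. Their minimality is over all graphs, so their results cannot be quoted for a fixed surface; we point out the parallels as they arise.

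\topic{Our proof of} \sref{main}. The guiding idea is that of Aigner-Horev and Krakovski~\cite{AK}: find a facial wheel in a minimal planar hammock, link it to the boundary by paths that leave the rim only at neighbours of the hub, and finish a $TK_5$ outside the hammock. They find the wheel by discharging and finish through an apex vertex. Here the wheel comes from colouring arguments, and the $TK_5$ is finished through the crosscap.
\begin{enumerate}
\item[(S.1)] In a smallest counterexample, a planar hammock with at most four boundary vertices has a single inner vertex (\S\ref{pre}).
\item[(S.2)] Face-width two is excluded by a construction in a minimal ``twisted'' hammock (\S\ref{two}).
\item[(S.3)] For larger face-width, a minimal hammock that obstructs the linking of a wheel contains another wheel which can be linked. So no wheel is obstructed locally (\S\ref{link}).
\item[(S.4)] Every wheel is then obstructed by a noncontractible curve through its hub and two further vertices. This cannot happen at all vertices (\S\ref{proof}).
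\end{enumerate}
The only deep result used for \sref{main} is the Four Colour Theorem~\cite{4CT}: every loopless planar graph has a colouring.

\sect{Preliminaries}\label{pre} From now on, $G$ is a graph embedded in the projective plane with no $TK_5$ and no colouring, and with as few vertices as possible. Then
\begin{equation}\label{min}
\mbox{a graph of order less than $|V(G)|$ has a colouring if $G$ contains a subdivision of it.}
\end{equation}
In particular, $G$ is connected and has minimum degree at least $4$.

\topic{Hammocks} The \emph{hammock} $G_X$ of a nonempty set $X\subseteq V(G)$ consists of $X\cup N(X)$ and the edges with an end in $X$. We call $X$ \emph{flat} if $G_X$ can be drawn in a closed disc with $N(X)$ on the boundary. Given such a drawing and a nonempty $X'\subseteq X$, add to $X'$ all vertices that lie neither in nor on the outer face of $G_{X'}$. The result is a flat set whose neighbours belong to $N(X')$. We call this \emph{filling} $X'$.

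The next statement is Birkhoff's argument for rings of size four~\cite{Bi}.

\begin{statement}\label{birk}
Let $H$ be drawn in a closed disc with an independent set $T$ on the boundary, $|T|\le4$. An assignment of colours to $T$ extends to a colouring of $H$ if $|T|\le3$ or if two consecutive vertices of $T$ have the same colour. All assignments that do not extend induce the same partition of $T$.
\end{statement}

\pf If $|T|\le3$, work outside the disc: identify the equally coloured vertices, join the others, and apply the Four Colour Theorem. Two consecutive vertices of equal colour can be identified first.

So let $T=\{a,b,c,d\}$ in cyclic order, and add the circuit $abcd$. The remaining partitions are $\pi_1=ac|bd$, $\pi_2=ac|b|d$, $\pi_3=a|c|bd$ and $\pi_4=a|b|c|d$. By identifying or joining $a,c$, or $b,d$, we see that each of the pairs $\{\pi_1,\pi_2\}$, $\{\pi_3,\pi_4\}$, $\{\pi_1,\pi_3\}$, $\{\pi_2,\pi_4\}$ contains a partition that extends.

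Given a colouring, split the colours into two pairs, one containing the colours of $a,c$ and the other those of $b,d$. By planarity, $a,c$ or $b,d$ lie in different Kempe components for their pair of colours. Switching one component takes us from $\{\pi_1,\pi_4\}$ to $\{\pi_2,\pi_3\}$ or conversely. So these two pairs also contain partitions that extend, and at most one $\pi_i$ fails. \QED

For a smallest counterexample among all graphs, the following is the main result of~\cite{X2}, proved there by means of wheels.

\begin{statement}\label{flat}
If $X$ is flat and $|N(X)|\le4$, then $|N(X)|=4$ and $|X|=1$.
\end{statement}

\pf If $|N(X)|\le3$, a colouring of $G-X$ extends by \sref{birk}. So $|N(X)|=4$. A vertex $w\in X$ has a $4$-fan to $N(X)$ in $G_X$, since otherwise Menger's theorem and filling give a flat set with at most three neighbours.

Suppose $|X|\ge2$, and let $\pi$ be the partition of $N(X)$ that does not extend. If $\pi$ consists of singletons, add to $G-X$ a vertex adjacent to all of $N(X)$. Otherwise add an edge between two vertices in one class of $\pi$. Because of the fan, \eqref{min} gives a colouring of the new graph. It does not induce $\pi$, so it yields a colouring of $G$. \QED

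\topic{Reducible configurations} Special cases of the following appear in~\cite{X1}.

\begin{statement}\label{red}
$G$ contains neither of the following.

\textup{(\sref{red}.a)} Two $4$-valent vertices $u,w$ with $N(u)=\{w,s,x,x'\}$ and $N(w)=\{u,s,y,y'\}$, where either $x=y$ and $x'\ne y'$, or $xy\in E(G)$ and $x\ne y'$.

\textup{(\sref{red}.b)} A $4$-valent vertex $u$ with distinct neighbours $v_1,\dots,v_k$, $k\in\{3,4\}$, and further vertices $s_0,\dots,s_k$, such that $N(v_i)\subseteq\{u,v_{i-1},v_{i+1},s_{i-1},s_i\}$ for all $i$ (omitting $v_0$ and $v_{k+1}$).
\end{statement}

\pf (a) By \eqref{min}, colour $G-\{u,w\}$ with the edge $x'y'$ added in the first case and $xy'$ added in the second. The colouring extends unless $s,x,x'$ and $s,y,y'$ receive the same three distinct colours. The added edge prevents this.

(b) Colour $G-\{u,v_1,\dots,v_k\}$, and let $L_i$ be the set of colours not used on $s_{i-1},s_i$; thus $|L_i|\ge2$. It suffices to colour the $v_i$ from these lists so that two neighbours of $u$ agree. If $L_i$ meets $L_{i+2}$ for some $i$, give $v_i,v_{i+2}$ a common colour and finish greedily. Otherwise $L_i$ and $L_{i+2}$ are always complementary pairs.

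If $k=4$, the colour of $s_2$ lies in $L_1\cap L_4$ and outside $L_2\cup L_3$. Give it to $v_1,v_4$, and then colour $v_2,v_3$. If $k=3$, give $v_1$ the colour of $s_2$ and $v_3$ the colour of $s_1$. These are distinct, and both other colours are available at $v_2$. Choose between them so that the fourth neighbour of $u$ agrees with some $v_i$. \QED

\topic{Curves} A \emph{curve} is a simple closed curve that meets the graph only in vertices. Its \emph{length} is the number of these vertices, and a \emph{$k$-curve} has length $k$. A \emph{noose} is a noncontractible curve. A noncontractible closed walk through faces and vertices, simple or not, yields a noose through some of its vertices.

We use one standard fact on $3$-connected plane graphs. If $S$ is a minimal set separating two given vertices, then deleting $S$ leaves two components, a curve with vertex set $S$ has one of them on each side, and no face contains three vertices of $S$.

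\begin{statement}\label{noose}
Every noose contains two adjacent vertices.
\end{statement}

\pf Contracting a noose to a point turns the projective plane into a sphere. If the vertices of the noose are independent, the resulting plane graph has no loop, and a colouring of it gives one of $G$. \QED

\sect{Twisted hammocks}\label{two} By \sref{noose}, nooses have length at least $2$. In this section we exclude equality.

Let $N(X)\subseteq\{p,a,a'\}$, where $X\ne\emptyset$ avoids these vertices, $p\notin\{a,a'\}$, and possibly $a=a'$. In $G_X$, split $p$ into $p_1,p_2$, dividing its edges between them. If $a=a'$, split this vertex too, and call the copies $a$ and $a'$. Two copies of one vertex are \emph{twins}. The resulting graph $H$ on $X\cup\{p_1,a,p_2,a'\}$ is a \emph{twisted hammock} if it is drawn in a closed disc with $p_1,a,p_2,a'$ on the boundary in this order, and:

\smallskip
(T.1) $pa,pa'\in E(G)$, and $G-X-p$ has an $aa'$-path (trivial if $a,a'$ are twins);

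(T.2) $H$ has no colouring in which two of $p_1,a,p_2,a'$ agree exactly when they are twins.

\begin{statement}\label{fw}
Every noose has length at least $3$.
\end{statement}

\pf Suppose a noose has just two vertices $p,q$. They are adjacent by \sref{noose}, so cutting along the noose and dropping the edge $pq$ gives a twisted hammock with $a=a'=q$. Choose a twisted hammock $H$ with $|X|$ minimum. Let $Z_i=N_H(p_i)$, and let $H^+$ be $H$ with the circuit $p_1ap_2a'$ added along the boundary. By filling and \sref{flat},
\begin{equation}\label{star}
\begin{gathered}
\mbox{if a nonempty $X'\subseteq X$ has at most four neighbours in $H$, no two of them twins,}\\
\mbox{then it has exactly four and $|X'|=1$.}
\end{gathered}
\end{equation}

\noindent(\sref{fw}.A) \emph{$H^+$ is $3$-connected, and no vertex of $X$ is cofacial with both $p_1$ and $p_2$.}

\smallskip\noindent\textsl{Proof of} (\sref{fw}.A). No inner face contains both $p_1,p_2$ or both $a,a'$. Otherwise $H$ splits into two parts with three boundary vertices each, and \sref{birk} contradicts (T.2). So neither of these pairs is a minimal separator of $H^+$. Any other separator of order at most two cuts off a subset of $X$, contrary to \eqref{star}.

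Suppose $b\in X$ is cofacial with $p_1$ and $p_2$. Then $H$ splits into halves with boundaries $p_1,a,p_2,b$ and $p_1,b,p_2,a'$; set aside the edges between $b$ and the other boundary vertices. Colour $p_1,a,p_2,a'$ as in (T.2). If $pb\notin E(G)$, give $b$ the colour of $p$. Both halves can then be coloured by \sref{birk}, a contradiction.

So $pb\in E(G)$, and we give $b$ an unused colour. The colouring fails to extend to one half, say the first. As $p_1,p_2$ share no inner face, $H-\{p_1,p_2\}$ has an $aa'$-path, and its part after $b$ avoids the first half. So the first half satisfies (T.1) and (T.2), and is a smaller twisted hammock. \inQED

\noindent(\sref{fw}.B) \emph{After possibly interchanging $p_1$ and $p_2$, there is an edge $uu'$ with $u'\in Z_1$, where either $u\in Z_1$, or $u=a$ and $a,a'$ are not twins.}

\smallskip\noindent\textsl{Proof of} (\sref{fw}.B). Suppose not. Outside the disc, identify $a,a'$ if they are twins, and otherwise add the edges $aa'$ and $p_1a$. Contract all edges at $p_1$ and at $p_2$. The result is planar and loopless. A colouring of it uses at most three colours on $Z_1\cup Z_2\cup\{a,a'\}$. Giving $p_1,p_2$ the fourth colour contradicts (T.2). \inQED

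Let $F$ be the $aa'$-path for which $F+ap_2a'$ is the outer circuit of $H^+-p_1$. Its inner vertices are cofacial with $p_1$, and hence not with $p_2$. By \eqref{star}, the triangle $p_1uu'$ bounds a face, so $uu'$ is an edge of $F$. We may assume that $u$ precedes $u'$, starting from $a$.

Let $F'$ be the other face at $uu'$. It contains neither $p_1$ nor $p_2$. It contains no third vertex $b$ of $F$, since a $3$-curve through $p_1$, $b$ and one of $u,u'$ would enclose the other, contrary to \eqref{star}. So $Q=F'-\{u,u'\}$ is a nonempty path in $X$ disjoint from $F$. Let $\Pi$ be obtained from $F$ by replacing $uu'$ with the detour through $Q$. Then $K=H^+-p_1-uu'$ has outer circuit $\Pi+ap_2a'$.

Let $R$ consist of the vertices of $F-\{u,u'\}$ adjacent to $p$ in $G$. It contains $a'$, and contains $a$ unless $u=a$. Choose $w\in V(Q)$ with a neighbour in $R$ if possible. Failing that, let $w$ be an inner vertex of $Q$ if there is one, and any vertex of $Q$ otherwise.

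\medskip\noindent(\sref{fw}.C) \emph{$K$ has a path from $w$ to $p_2$ and a path from $w$ to some $r\in R$, which share only $w$ and have no inner vertex on $\Pi$.}

\medskip
This finishes the proof. Indeed, $F$ and the path in (T.1) form a circuit of $G-p$ through $u,u',r$. Add the edges from $p$ to these three vertices, the two paths along $F'$ from $w$ to $u$ and $u'$, and the two paths of (\sref{fw}.C). The union is a $TK_5$ with branch vertices $p,u,u',r,w$.

\medskip\noindent\textsl{Proof of} (\sref{fw}.C). Suppose not, and consider only paths with no inner vertex on $\Pi$. Menger's theorem, applied with $R$ contracted to a vertex, leaves two cases:

\smallskip
(i) there is no path from $w$ to $p_2$; or

(ii) there is one, and a vertex $c\notin V(\Pi)$ lies on all paths from $w$ to $R\cup\{p_2\}$.

\smallskip\noindent In case (i), omit $c$ from what follows. Let $W$ be the component of $K-(V(\Pi)\setminus\{w\})-c$ containing $w$, and let $\alpha,\beta$ be its first and last neighbours on $\Pi$. Let $X'$ be the component of $K-\{\alpha,\beta,c\}$ containing $w$. By planarity, $X'$ meets the outer circuit of $K$ exactly in the open segment $(\alpha\Pi\beta)$.

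If this segment contains neither $u$ nor $u'$, then $X'$ has no neighbours in $H$ besides $\alpha,\beta,c$, contrary to \eqref{star}. Assume that it contains $u$; the argument for $u'$ is the same. Then $a\in R$.

Consider case (i). If $u'\in X'$, then $N_H(X')\subseteq\{\alpha,\beta,p_1\}$. By \eqref{star}, $\alpha,\beta$ are twins, and then they separate $p_1$ from $p_2$ in $H^+$, contrary to (\sref{fw}.A). If $u'\notin X'$, then $N_H(X'-u)\subseteq\{\alpha,\beta,u,p_1\}$. By \eqref{star}, $w$ is adjacent to $p_1$, which is false.

Consider case (ii). Now $W$ has no neighbour in $R$, so $\alpha$ is an inner vertex of $F$, and no vertex of $Q$ has a neighbour in $R$ by the choice of $w$. Also $c\ne p_2$, since otherwise $\alpha$ would be cofacial with $p_2$. If $u'\in X'$, then $N_H(X')\subseteq\{\alpha,\beta,c,p_1\}$ and $|X'|\ge3$, contrary to \eqref{star}. So $u'\notin X'$.

Suppose that $(\alpha\Pi u)$ contains some $r\in R$. Let $\alpha_1,\alpha_2$ be the nearest neighbours of $W$ on $\Pi$ before and after $r$, and let $X_r$ be the component of $K-\{\alpha_1,\alpha_2\}$ containing $r$. It is enclosed between $W$ and $\Pi$. It does not contain $c$, which has a path to $p_2$ avoiding both. So $N_H(X_r-u)\subseteq\{\alpha_1,\alpha_2,u,p_1\}$, and $u$ is an additional neighbour only if $\alpha_2\in V(Q)$. By \eqref{star}, $\alpha_2\in V(Q)$ and $r$ is adjacent to $\alpha_2$, a contradiction.

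Hence $N_H(X'-u)\subseteq\{\alpha,\beta,c,u\}$. By \eqref{star}, $X'=\{u,w\}$ and $N(w)=\{u,\alpha,\beta,c\}$. The chord $\alpha w$ cuts off $u$ in $K$, so $N_G(u)=\{w,\alpha,u',p\}$. As $w$ is an end of $Q$, its choice shows that $Q$ has at most two vertices. Thus $\beta$ is equal or adjacent to $u'$, and we have (\sref{red}.a) with $x=u'$ and $y=\beta$. \inQED
\QED

\sect{Linkages and wheels}\label{link} Let $\tG$ be the lift of $G$ to the sphere, and denote antipodes by a bar. From here on, curves, faces and adjacency refer to $\tG$. By \sref{fw}, no vertex is cofacial with both members of an antipodal pair.

\begin{statement}\label{disc}
A curve of length at most $5$ bounds a closed disc, called \emph{its disc}, that is disjoint from its antipode. The disc of a curve of length at most $3$ has no vertex in its interior. The disc of a $4$-curve has at most one, and this vertex is adjacent to all four vertices of the curve.
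\end{statement}

\pf If the curve contained two antipodal points, the two arcs between them would project to noncontractible closed walks of total length at most $5$, contrary to \sref{fw}. So it is disjoint from its antipode, and the side not containing the antipodal curve is as required. The vertices inside project to a flat set, and \sref{flat} applies. \QED

In particular, $\tG$ is $4$-connected.

\topic{Facial wheels} Let $h$ be a vertex of degree $d$, with incident faces $F_1,\dots,F_d$ in cyclic order. The vertices cofacial with $h$ form a circuit, the \emph{rim} of $h$, which projects to a circuit of $G$. Let $U_i$ be the set of rim vertices on $F_i$ that are not adjacent to $h$, and put $U=U(h)=\bigcup_iU_i$.

\begin{statement}\label{sector}
Let $x\in U_i$ and $y\in U_j$, $i\ne j$. Then $x,y$ are not cofacial. If both are cofacial with a vertex $t\ne h$, then the disc of the $4$-curve through $h,x,t,y$ contains exactly one edge at $h$; in particular, $F_i,F_j$ are consecutive.
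\end{statement}

\pf A $3$-curve through $h,x,y$ would have a neighbour of $h$ on each side, contrary to \sref{disc}. The disc of the $4$-curve contains some edge at $h$. By \sref{disc}, this edge ends at the unique interior vertex if there is one, and at $t$ otherwise. \QED

The next proof uses a potential on the faces, as in Hassin's treatment of planar flows~\cite{Ha}.

\begin{statement}\label{cross}
$\tG-(U\cup\bar U)$ does not contain four internally disjoint $h\bar h$-paths.
\end{statement}

\pf Suppose it does. Take the four paths and their four antipodes, all directed from $h$ to $\bar h$. Every other vertex lies on at most two of the eight. Label each face by the signed number of crossings, modulo $8$, of these paths with an arc leading to it from a fixed face. This is well defined, since a closed arc has crossing number $8$ times its winding number about the axis $h\bar h$.

The antipodal map reverses both the orientation of the sphere and the direction of the paths, so it preserves crossing numbers. An arc between antipodal points, followed by its antipode, has odd winding number. Hence the labels of antipodal faces differ by $4$.

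Let $A$ be the set of edges between a face labelled in $\{1,2,3,4\}$ and one that is not, and define $B$ likewise for $\{3,4,5,6\}$. Both sets are invariant under the antipodal map, have even degree at every vertex, and avoid $U\cup\bar U$. Around a vertex other than $h,\bar h$, the labels lie among three consecutive residues, so the vertex does not meet both $A$ and $B$. Around $h$, the labels run once through $\mathbb Z_8$ in steps of at most $2$. So $h$ is incident with two edges of $A$ and two other edges of $B$, and these alternate.

Projecting to $G$, we get two circuits that meet only in $h$, cross there, and avoid $U$. Delete $h$ from them. Shorten first one path and then the other, keeping their ends alternating on the rim, until they meet the rim only in their ends. These ends are neighbours of $h$. With the rim and four spokes, the paths form a $TK_5$. \QED

\topic{Linkages} A closed disc $\Delta$ bounded by a curve is an \emph{$h$-disc} if $h$ lies in its interior, no interior vertex has its antipode in $\Delta$, and no face at $h$ contains three boundary vertices. A curve of length at most $5$ in an $h$-disc has its own disc inside $\Delta$, since otherwise the antipodal curve would lie in the interior of $\Delta$. We call $h$ \emph{linked} in $\Delta$ if $\Delta$ contains four paths from $h$ to its boundary that avoid $U$ and share only $h$.

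An \emph{obstruction} for $h$ is a $5$-curve that contains exactly two vertices $x,y$ of $U$, contains no neighbour of $h$, and has one of the following forms.

\smallskip
(O.1) It runs through $x,t_1,t_2,t_3,y$ and returns through a face at $h$, and $h$ is interior to its disc.

(O.2) It runs through $h,x,t_1,t_2,y$, and exactly one edge at $h$ lies outside its disc.

\smallskip\noindent The next two statements play the roles of the wheel extension lemma of~\cite{X2} and the wheel existence theorem of~\cite{X1}.

\begin{statement}\label{barrier}
If $h$ is not linked in an $h$-disc $\Delta$, then $\Delta$ contains an obstruction for $h$.
\end{statement}

\pf By the planar form of Menger's theorem, $\Delta$ contains a curve $\Gamma$ that encloses $h$ and has at most three vertices outside $U$. Take $\Gamma$ shortest. Then a face at $h$ contains at most two vertices of $\Gamma$. If it contains two, they are consecutive, and we may assume that $\Gamma$ passes between them through that face.

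Suppose that $\Gamma$ meets at least two of the sets $U_i$. Join $h$ to the vertices of $\Gamma\cap U$ through their faces. This divides the edges at $h$ among at least two sectors, each lying between different faces. By \sref{sector}, the boundary of each such sector contains a vertex of $\Gamma$ outside $U$, and if it contains only one, the sector has only one edge at $h$. As $d\ge4$, there are exactly two sectors. One has a single edge at $h$, and the other is bounded by a curve $h,x,t_1,t_2,y$. An edge $ht_1$ or $ht_2$ would split the latter along a $3$-curve and a $4$-curve, and \sref{disc} would leave at most two edges at $h$ in it. So we have (O.2).

Otherwise $\Gamma$ has length at most $5$. If its length is at most $4$, then by \sref{disc} it consists of four neighbours of $h$, all outside $U$, which is impossible. So $\Gamma$ runs through $x,t_1,t_2,t_3,y$ with $x,y\in U_i$, and no $t_j$ lies on $F_i$. An edge $ht_1$ would give a $3$-curve through $h,x,t_1$ enclosing a neighbour of $h$ on $F_i$, and the same holds for $ht_3$. An edge $ht_2$ would give two $4$-curves and force $d\le3$. So we have (O.1). \QED

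\begin{statement}\label{deep}
The disc of an obstruction $\Gamma$ has an interior vertex $v$ such that $v$ has a neighbour in the interior and no face at $v$ contains two vertices of $\Gamma$.
\end{statement}

\pf Let $\Gamma$ be an obstruction for $h$, and let $hv_1,\dots,hv_k$ be the edges at $h$ in its disc, in order from $x$ to $y$. Thus $k=d\ge4$ in (O.1), and $k=d-1\ge3$ in (O.2). The part of the rim from $v_1$ to $v_k$ through the other $v_i$ lies in the interior. So we may assume that each $v_i$ with $1<i<k$ lies on a face containing two vertices of $\Gamma$.

Such a $v_i$ is not cofacial with $x$ or $y$, since a $3$-curve through $h$ and $v_i$ would then separate $v_1$ from $v_k$. A face containing $h$ and $v_i$ contains no $t_j$. So the two vertices are among the $t_j$.

If $v_i$ is cofacial with $t_1$, the $4$-curve through $h,x,t_1,v_i$ has $v_1,\dots,v_{i-1}$ on one side and $v_k,y$ on the other. By \sref{disc}, $i=2$ and $N(v_1)=\{h,x,t_1,v_2\}$. Symmetrically, if $v_i$ is cofacial with the last $t_j$, then $i=k-1$ and $N(v_k)=\{h,y,t_j,v_{k-1}\}$.

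In (O.2), it follows that $k=3$ and $d=4$. The rest of the disc lies inside a $3$-curve through $v_2,t_1,t_2$, so $N(v_2)\subseteq\{h,v_1,v_3,t_1,t_2\}$.

In (O.1), it follows that $k=d=4$, that $v_2$ is cofacial with $t_1,t_2$, and that $v_3$ is cofacial with $t_2,t_3$. The rest of the disc lies inside the curves $v_2t_1t_2$, $v_3t_2t_3$ and $hv_2t_2v_3$. None of these encloses a vertex, the last because $h$ has no fifth neighbour.

In both cases, the disc projects to a configuration (\sref{red}.b), with the vertices of $\Gamma$ from $x$ to $y$ as $s_0,\dots,s_k$. \QED

\begin{statement}\label{linked}
Every vertex $h$ is linked in every $h$-disc.
\end{statement}

\pf By \sref{barrier}, it suffices to show that there are no obstructions. Otherwise choose one, $\Gamma$, whose disc $\Delta$ has the fewest interior vertices, and take $v$ as in \sref{deep}. All faces at $v$ lie in $\Delta$, and $\Delta$ is a $v$-disc.

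An obstruction for $v$ inside $\Delta$ would pass through an interior vertex of $\Delta$: through $v$ itself in (O.2), and through one of its two vertices on a face at $v$ in (O.1). This is contrary to minimality. So $v$ is linked in $\Delta$, by four paths ending at all vertices of $\Gamma$ but one, say $t$. Note that $U(v)$ meets $\Gamma$ at most in $t$.

There are four disjoint paths from $V(\Gamma)-t$ to its antipode that avoid $t,\bar t$ and the interiors of $\Delta,\bar\Delta$. Otherwise $t,\bar t$ and at most three more vertices, none of them in these interiors, separate $v$ from $\bar v$. A minimal separator among them lies on a curve of length at most $5$. By \sref{disc}, this curve omits $t$ or $\bar t$, and so has length at most $4$. But $v$ has a neighbour in the interior of $\Delta$, so the curve has two vertices on each side, contrary to \sref{disc}.

Joining these paths to the four paths in $\Delta$ and to their antipodes contradicts \sref{cross}. \QED

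We now use the linkage to rule out one way in which a noose can pass a wheel.

\begin{statement}\label{face}
If $x,y\in U_i$, then no vertex is cofacial with both $y$ and $\bar x$.
\end{statement}

\pf Suppose $t$ is. By \sref{fw}, the closed walk through $x,y,t,\bar x,\bar y,\bar t$, passing from $x$ to $y$ through $F_i$, is the lift of a noose of length $3$. Neither $\bar x$ nor $\bar y$ is cofacial with $h$, and neither $t$ nor $\bar t$ lies on $F_i$. If $t$ were cofacial with $h$, a $3$-curve through $h,y,t$ would separate the two neighbours of $h$ on $F_i$. The same holds for $\bar t$, with $x$ in place of $y$.

So the side $\Delta$ containing $h$ is an $h$-disc. It contains the part $P$ of the rim that runs from $x$ to $y$ through all neighbours of $h$. By \sref{linked}, four paths in $\Delta$ lead from $h$ to $\bar t,\bar y,\bar x,t$. We may assume that they meet the rim only in neighbours $s_1,s_2,s_3,s_4$ of $h$, respectively. By planarity, $x,s_1,s_2,s_3,s_4,y$ occur on $P$ in this order.

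In $G$, the path $P$ joins each $s_j$ to $s_{j+1}$. The paths to $\bar t$ and $t$ join $s_1$ to $s_4$. The path to $\bar y$, continued along $P$, joins $s_2$ to $s_4$. The path to $\bar x$, continued along $P$, joins $s_3$ to $s_1$. With the four spokes, these form a $TK_5$. \QED

\sect{Proof of \sref{main}}\label{proof} We first identify what blocks a wheel.

\begin{statement}\label{block}
For every vertex $h$ there are $x\in U_i$ and $y\in U_j$, $i\ne j$, such that $x$ is adjacent to $\bar y$ and at least three neighbours of $h$ lie between $F_i$ and $F_j$ in one of the two directions around $h$.
\end{statement}

\pf Let $x\in U_i$ be cofacial with $\bar y$, where $y\in U_j$. Then $i\ne j$ by \sref{fw}, and $h,x,y$ project to the vertices of a noose. By \sref{noose}, $x$ is adjacent to $y$ or $\bar y$, and by \sref{sector} it is $\bar y$. So, if the statement fails for $h$,
\begin{equation}\label{bal}
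\mbox{a vertex of $U_i$ is cofacial with one of $\bar U_j$ only if $d=4$ and $j\equiv i+2\pmod 4$.}
\end{equation}

By \sref{cross}, some set $T$ of at most three vertices separates $h$ from $\bar h$ in $\tG-(U\cup\bar U)$. Take $T$ of minimum size and, subject to this, with the component $X$ containing $h$ minimal. Then $X$ lies on the side of $h$ of every minimum separator, and in particular of $\bar T$. Hence $\bar X$ avoids $X\cup T$.

Let $L$ be the component of $\tG-X-N(X)$ containing $\bar X$. Then $S=N(L)\subseteq N(X)\subseteq T\cup U\cup\bar U$ is a minimal separator of $h$ and $\bar h$. Let $\Gamma$ be a curve through $S$, and let $Y$ be the component of $\tG-S$ containing $h$. As $X\subseteq\bar L$, we have $S\subseteq\bar L\cup\bar S$. So $\bar Y$ avoids $S$, and therefore $\bar Y\subseteq L$. Thus the side of $\Gamma$ containing $h$ is an $h$-disc.

By \sref{linked}, $S$ has four vertices outside $U$, so it contains some $\bar y\in\bar U_j$. Since $\bar y$ has a neighbour in $X$, the vertex $y$ has one in $\bar X$, and so $y\in L\cup S$. Hence $\Gamma$ contains $y$ or passes through $F_j$. One of the two arcs of $\Gamma$ from there to $\bar y$ contains at most one vertex of $T$. We obtain a sequence of vertices from $y$ to $\bar y$, with consecutive terms cofacial, all in $U\cup\bar U$ except for at most one term $t\ne h,\bar h$.

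Label the vertices of $U_i$ by $(i,+)$ and those of $\bar U_i$ by $(i,-)$. The sequence leads from $(j,+)$ to $(j,-)$. By \sref{sector} and \eqref{bal}, a direct step keeps the label or, when $d=4$, exchanges $(i,\pm)$ and $(i+2,\mp)$. By \sref{face}, the step across $t$ cannot change the sign and keep the index. This is already a contradiction if $d\ne4$.

If $d=4$, give $(i,+)$ the value $i$ and $(i,-)$ the value $i+2$, modulo $4$. Direct steps keep the value, so the step across $t$ must change it by $2$. It therefore keeps the sign and changes the index by $2$, contrary to \sref{sector}. \QED

Take any vertex $h$, with $x\in U_i$ and $y\in U_j$ as in \sref{block}. Let $v_1,\dots,v_m$, $m\ge3$, be the neighbours of $h$ in order from $F_i$ to $F_j$, and put $v=v_2$. Consider the closed line through $h,x,\bar y,\bar h,\bar x,y$ that follows the edges $x\bar y$ and $\bar xy$ and the faces $F_i,F_j,\bar F_i,\bar F_j$. It divides the sphere into two antipodal halves. The vertex $v$ lies on none of these four faces, so all faces at $v$ lie in one closed half.

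By \sref{block} applied to $v$, there are $x',y'\in U(v)$ with $x'$ adjacent to the antipode of $y'$. This edge has an end in each closed half, so $x'$ or $y'$ lies on the dividing line. That vertex is not $h$, which is adjacent to $v$, nor $\bar h$, which is not cofacial with $v$. Nor is it $x$ or $y$, since a $3$-curve through $h$ and $v$ would then separate $v_1$ from $v_m$. So $v$ is cofacial with $\bar y$ or $\bar x$.

In the first case, the $4$-curve through $h,x,\bar y,v$ has $v_1$ on one side and $v_m,y$ on the other. By \sref{disc}, the neighbours of $v_1$ are $h,x,\bar y,v$, in this cyclic order. The triangles $v_1hv$ and $v_1x\bar y$ bound faces, as $\tG$ is $4$-connected. In the second case, the $4$-curve through $h,y,\bar x,v$ shows in the same way that $m=3$, that $v_3$ is $4$-valent, and that $v_3hv$ and $v_3y\bar x$ bound faces.

Either way, some $4$-valent vertex has two opposite triangular faces. Its set $U$ lies on the other two faces, which have exactly two of its neighbours between them in each direction. This contradicts \sref{block}, so $G$ does not exist. \QED

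\end{document}
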